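\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\erf}{erf}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A Cheeger--M\"uller Inequality for Conical Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on a closed three-manifold with conical singularities and scalar curvature bounded from below, the analytic torsion is at least the Reidemeister torsion, with equality only if all singularities are removable. The same holds in every odd dimension for singularities modelled on convex cones. Both results follow from a monotonicity property of the torsion of cones with non-negative curvature operator. For cones over $S^2$ we further obtain a sharp determinant inequality on Alexandrov spheres and identify all cases of equality.
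\end{abstract}

\maketitle

\section{Introduction}

The torsion of K. Reidemeister and W. Franz is computed from a triangulation of a manifold and a flat bundle over it. In [RS] D. B. Ray and I. M. Singer proposed a spectral expression for this invariant, built from determinants of Laplacians on forms. That the two agree on closed Riemannian manifolds is the theorem of J. Cheeger [Ch1] and W. M\"uller [Mu].

Cheeger's spectral theory of singular spaces [Ch2] raised the question whether this equality survives a conical singularity, that is, a point near which the metric has the form $dx^2\oplus x^2g$. Both torsions were defined in this setting by A. Dar [Dar], and M. Lesch [L1, Problem 5.3] proposed to compare them on the model cone. The analytic torsion of the cone was computed by B. Vertman [V], building on work of M. Spreafico. In odd dimensions the answer contains a non-local spectral invariant of the link metric $g$, and the comparison with the combinatorial side was left open.

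This invariant was separated from the boundary terms by W. M\"uller and B. Vertman [MV], and a gluing formula was supplied in [L2]. Comparison theorems for isolated conical singularities were then proved by U. Ludwig [Lud] and by L. Hartmann and M. Spreafico [HS1]; see [ARS] for wedge singularities. On an odd-dimensional manifold with link metrics $g_i$, the analytic torsion $T$ and the Reidemeister torsion $\tau$ are related by
\begin{equation}\label{comparison}
\log T(X,F)=\log\tau(X,F)+\rk F\cdot\sum_i\delta(g_i).
\end{equation}
The anomaly $\delta$ is Vertman's invariant, corrected by a volume term.

Thus the validity of the Cheeger--M\"uller Theorem becomes a question about the function $\delta$. Its behaviour for very small links is studied in [MV]. In [HS2] it is shown to vanish for the unit sphere, and the corresponding term is shown not to vanish for a certain flat torus. To our knowledge there is no general result on its sign or on its zeros.

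We show that both are governed by curvature. For a three-manifold with conical singularities and scalar curvature bounded from below we prove in Theorem \ref{final-three} that
\[
T(X,F)\ \geq\ \tau(X,F),
\]
with equality if and only if every cone is a flat ball. Within this class, therefore, the Cheeger--M\"uller equality characterizes the smooth manifolds. Theorem \ref{final-odd} gives the same result in every odd dimension, for singularities isometric to boundaries of convex cones.

The main step is Theorem \ref{monotone}. It states that, in every odd dimension and as long as the cone has non-negative curvature operator, the anomaly decreases whenever the metric of the link increases. We express the gradient of $\delta$ by a heat supertrace twisted with a reflection $r$. Under the curvature assumption the heat kernel on forms is a positive average of rotations $\gamma$. The supertrace is then an average of the numbers $\det(1-r\gamma)$, and these are non-negative at all times. To obtain the inequality we enlarge the link until it is round. In dimensions $\geq5$ we do not know whether this is always possible, and for this reason convexity is assumed there.

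For links of dimension two our result is a sharp inequality between two determinants. In Section \ref{sphere} we extend it to Alexandrov spheres, where equality holds precisely for the spindles. We also show that the curvature threshold cannot be lowered.

Several ingredients come from elsewhere. We use the decomposition of the de Rham complex due to Lesch, as presented in [V], and a cancellation argument in the manner of V. K. Patodi [Pa]. The relation between the sign of the curvature operator and positivity of the heat semigroup on forms goes back to F. Cipriani and J.-L. Sauvageot [CS]. The device of embedding a surface into $S^3$ and pushing it outwards to an equator was used by S. Aryan, B.-X. Han and Z.-N. Zhu [AHZ] to construct contracting maps. Formula \eqref{comparison} is not new, but our variational formula yields a short proof, which we include.

\section{The Scalar Analytic Torsion and its Anomaly}

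Throughout, $n\geq2$ is even, $m=n+1$ and $N=S^n$. The metric of constant curvature one on $N$ is denoted by $g_\circ$. We call a metric $g$ on $N$ \emph{admissible} if all non-zero eigenvalues of its form-valued Laplacians exceed $1$. This is the standing assumption of [V]. It will be automatic under our curvature hypotheses.

Let $X$ be a closed oriented $m$-manifold and $F\neq0$ a flat unitary bundle over $X$. A \emph{conical metric} on $X$ is a metric which is smooth away from finitely many points $p_i$, and which equals $dx^2\oplus x^2g_i$ in the polar coordinates $(x,y)\in(0,\epsilon)\times N$ of a chart around $p_i$. We call $g_i$ the \emph{link} at $p_i$. The singularity is \emph{removable} if $g_i$ is isometric to $g_\circ$, so that the cone is a flat ball.

A conical metric is quasi-isometric to a smooth one. Hence the space of $L^2$-forms and the closed operator $d=d_{\min}=d_{\max}$ are those of a smooth metric, and the cohomology is $H^*(X,F)$. The Laplacians $\triangle_k$ of this complex are discrete. Following [RS] and [Dar] we put
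\[
\log T(X,F):=\frac12\,\frac{d}{dz}\Big|_{z=0}\sum_{k=0}^m(-1)^kk\,\zeta(z,\triangle_k).
\]
By $\tau(X,F)$ we denote the Reidemeister torsion, taken with respect to $L^2$-orthonormal bases of harmonic forms and normalized so that $T=\tau$ for smooth metrics.

Let $g$ be a metric on $N$ and put $\alpha_k:=(n-1)/2-k$. For $0\leq k\leq n-1$ let $\psi$ run through an orthonormal basis of coexact eigenforms of degree $k$. We write $\lambda$ for the eigenvalue of $\psi$ and set $\nu:=(\lambda+\alpha_k^2)^{1/2}$,
\[
\zeta_k(z):=\sum_\psi\nu^{-z},\qquad \zeta_k(z,\pm\alpha_k):=\sum_\psi(\nu\pm\alpha_k)^{-z}.
\]

\begin{defn}\label{anomaly}
The torsion term \textup{([V], [MV])} and the anomaly of $g$ are
\begin{align*}
\Tors(g)&:=\frac12\sum_{k=0}^{n/2-1}(-1)^k\frac{d}{dz}\Big|_{z=0}\big(\zeta_k(z,\alpha_k)-\zeta_k(z,-\alpha_k)\big),\\
\delta(g)&:=\Tors(g)-\Tors(g_\circ)-\frac12\log\frac{\vol(g)}{\vol(g_\circ)}.
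\end{align*}
\end{defn}

Consider now a smooth family $g_s$, and denote $s$-derivatives by a dot. For a vector $v$ put
\[
\rho(v):=\iota_v\circ (v^\flat\wedge)-(v^\flat\wedge)\circ\iota_v.
\]
This endomorphism of forms is quadratic in $v$. For $|v|=1$ it is induced by the reflection $r_v$ in $v^\perp$. The derivative of the $L^2$-product is $\langle Q\,\cdot,\cdot\rangle$, where
\begin{equation}\label{Q}
Q=*^{-1}\dot *=\frac12\sum_j\dot g(e_j,e_j)\,\rho(e_j)
\end{equation}
in an orthonormal basis $e_j$ which diagonalizes $\dot g$. Put
\[
\psi':=\lambda^{-1/2}d\psi,\qquad q:=\langle Q\psi,\psi\rangle,\qquad q':=\langle Q\psi',\psi'\rangle.
\]
The numbers $\lambda$ are the eigenvalues of the form $\|d\omega\|^2$ with respect to the quotient norm on $L^2/\ker d$. First order perturbation theory gives, for functions $f$ of sufficient decay,
\begin{equation}\label{perturb}
\frac{d}{ds}\sum_\psi f(\lambda)=\sum_\psi\lambda f'(\lambda)\,(q'-q).
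\end{equation}

\begin{lemma}\label{first-variation}
The series $\zeta_k(z)$ and $Z_k^\pm(z):=\sum_\psi(q'\pm q)\nu^{-z}$ extend meromorphically, with poles at even integers only. We have
\begin{align}
\Tors(g)&=-\frac12\sum_{k=0}^{n-1}(-1)^k\sum_{j\ \mathrm{odd}}\frac{\alpha_k^j}{j}\,\zeta_k(j),\label{series}\\
\frac{d}{ds}\delta(g_s)&=\frac14\sum_{k=0}^{n-1}(-1)^k\alpha_kZ_k^-(1)-\frac12\frac{d}{ds}\log\vol(g_s).\label{delta-dot}
\end{align}
Here and below, sums over odd $j$ run over $j=1,3,5,\dots$
\end{lemma}

\begin{proof}
The sums $\sum\lambda e^{-t\lambda}$, $\sum q\lambda e^{-t\lambda}$ and $\sum q'\lambda e^{-t\lambda}$ are traces of a heat operator on $N$ composed with $d^*d$, $Qd^*d$ and $Qdd^*$, respectively. These are differential operators of even order, and $n$ is even. Hence the small time expansions contain only integer powers of $t$, see [Gi, Chapter 1]. By the Mellin transform, the corresponding series in $\lambda^{-z/2}$ have poles at even integers only. Taylor expansion of $\nu^{-z}=\lambda^{-z/2}(1+\alpha_k^2/\lambda)^{-z/2}$ gives the first claim.

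Since $\nu>|\alpha_k|$, we have
\[
\zeta_k(z,\alpha_k)-\zeta_k(z,-\alpha_k)=2\sum_{j\ \mathrm{odd}}\binom{-z}{j}\alpha_k^j\,\zeta_k(z+j),
\]
and $\binom{-z}{j}=-z/j+O(z^2)$ for odd $j$. Moreover $\alpha_{n-1-k}=-\alpha_k$, and $\psi\mapsto *\psi'$ shows that $\zeta_{n-1-k}=\zeta_k$. This proves \eqref{series}.

From \eqref{perturb} and $\lambda=\nu^2-\alpha_k^2$ we obtain
\[
\dot\zeta_k(z)=-\frac z2\big(Z_k^-(z)-\alpha_k^2Z_k^-(z+2)\big).
\]
This holds first for $\operatorname{Re}z$ large, and then in general because the heat expansions depend smoothly on $s$. Inserted into the derivative of \eqref{series}, it makes the sum over $j$ telescope, and \eqref{delta-dot} follows.
\end{proof}

\section{Decomposition of the Tangential Operator}\label{decomposition}

Let $\cR_g$ be the curvature operator of $g$, normalized so that $\cR_{g_\circ}=1$. The curvature operator of the cone $(0,\infty)\times N$ equals $x^{-2}(\cR_g-1)$ on $\Lambda^2TN$ and vanishes on $\partial_x\wedge TN$. So it is bounded from below if and only if $\cR_g\geq1$.

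Let $V=\R\partial_x\oplus TN$ be the tangent bundle of the cone along $\{1\}\times N$, with the connection $\nabla$ induced by the cone. We identify $V$ with its dual and put $E:=\Lambda^*V$. The Lie algebra $\mathfrak{so}(V)=\Lambda^2V$ acts on $E$ by derivations. If forms are trivialized by parallel transport along rays, the Weitzenb\"ock formula for the cone reads
\begin{equation}\label{weitzenboeck}
\triangle=-\partial_x^2-\frac nx\,\partial_x+\frac{A}{x^2},\qquad A=\nabla^*\nabla+W,\qquad W=-\sum_j\kappa_j\sigma_j^2.
\end{equation}
Here $\sigma_j\in\mathfrak{so}(T_yN)$ is an orthonormal eigenbasis of $\cR_g-1$, with eigenvalues $\kappa_j$. For this form of the curvature term see [Pr]. Note that $A$ is an operator of Laplace type on the closed manifold $N$.

Put $\beta:=(n-1)/2$. Conjugation with $x^{n/2}$ turns $\triangle$ into
\[
-\partial_x^2+x^{-2}\big(A+\beta^2-\tfrac14\big).
\]
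In this picture, by [V, Section 3], the de Rham complex is an orthogonal sum of subcomplexes of two types. Each $\psi$ of degree $k$ generates a subcomplex with basis
\[
\xi_1=\psi,\qquad \xi_2=\psi\wedge dx,\qquad \xi_3=\psi',\qquad \xi_4=\psi'\wedge dx.
\]
With $\varepsilon=(-1)^k$, its differentials are
\[
d_0=\begin{pmatrix}\varepsilon\big(\partial_x-(\alpha_k+\frac12)/x\big)\\ \sqrt\lambda/x\end{pmatrix},\qquad
d_1=\Big(\sqrt\lambda/x,\ -\varepsilon\big(\partial_x-(\alpha_k-\tfrac12)/x\big)\Big).
\]
Forming the Laplacians, we find that $A+\beta^2$ equals $\nu^2$ on $\xi_1$ and on $\xi_4$, while on $\langle\xi_2,\xi_3\rangle$ it equals
\begin{equation}\label{J}
\nu^2+1+2J,\qquad J=\begin{pmatrix}\alpha_k&-\varepsilon\sqrt\lambda\\-\varepsilon\sqrt\lambda&-\alpha_k\end{pmatrix},\qquad J^2=\nu^2.
\end{equation}
The eigenvalues of this block are $(\nu\pm1)^2$, with spectral projections $\frac12(1\pm J/\nu)$.

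The subcomplexes of the second type come from the harmonic forms $1$ and $*1$ on $N$. Their differential is $\partial_x-(\alpha_k+\frac12)/x$, with $k=0$ and $k=n$. Hence $A+\beta^2$ equals $\beta^2$ on $1$ and on $*1\wedge dx$, and it equals $(\beta+1)^2$ on $dx$ and on $*1$.

\begin{lemma}\label{admissible}
If $\cR_g\geq1$, then $g$ is admissible.
\end{lemma}

\begin{proof}
By \eqref{weitzenboeck} we have $A\geq0$, so $|\nu-1|\geq\beta\geq\frac12$. As $\nu>\frac12$, this forces $\nu\geq\beta+1$. Hence $\lambda\geq(\beta+1)^2-\beta^2=n$.
\end{proof}

For admissible $g$ we have $\nu>1$, and
\[
B:=(A+\beta^2)^{1/2}
\]
is positive and invertible, with eigenvalues $\nu$, $\nu\pm1$, $\beta$ and $\beta+1$.

The Gauss--Bonnet operator of the cone has the form $\pm\partial_x+S_0/x$, and $B^2=(S_0\pm\frac12)^2$ on forms of even and odd degree, respectively [V, Section 2]. In each subcomplex, $B>1$ on the forms of one of the two parities. Hence $S_0$ has no eigenvalue in $(-\frac12,\frac12)$, and the Gauss--Bonnet operator is essentially self-adjoint [BS]. The Laplacian is therefore the Friedrichs extension. By [Ch2, Section 3] its heat kernel on the diagonal is
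\begin{equation}\label{cone-kernel}
e^{-t\triangle}(x,y;x,y)=\frac{x^{1-n}}{2t}\,e^{-x^2/2t}\,I_B\Big(\frac{x^2}{2t}\Big)(y,y),
\end{equation}
where the modified Bessel function of order $B$ is defined by the spectral theorem.

\section{Positivity of the Heat Supertrace}

For $u>0$ we define a quadratic form on $TN$ by
\[
H_u(v,v):=\str\big(\rho(v)\,e^{-uA}(y,y)\big),\qquad v\in T_yN,
\]
where $\str$ is the supertrace on $E_y$. Both results of this section rest on the identity
\begin{equation}\label{det}
\str\big(\rho(v)\,\Lambda\gamma\big)=\det(1-r_v\gamma),\qquad \gamma\in SO(V_y),\ |v|=1,
\end{equation}
in which $\Lambda\gamma$ is the map induced by $\gamma$ on $E_y$.

\begin{prop}\label{small-time}
For every metric $g$ we have $H_u=O(u)$ as $u\to0$, uniformly on $N$ and in compact smooth families of metrics.
\end{prop}

\begin{proof}
Let $\mathcal U_p\subset\operatorname{End}E$ be spanned by the products of at most $p$ elements of $\mathfrak{so}(V)$. This is a parallel subbundle. We have
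\[
1-r_v\gamma=r_v\big((r_v-1)+(1-\gamma)\big),
\]
and $r_v-1$ has rank one. Thus \eqref{det} vanishes to order $m-1=n$ at $\gamma=1$. Differentiating along products of one-parameter subgroups, we see that $\str(\rho(v)\,\cdot)$ vanishes on $\mathcal U_{n-1}$.

If $\gamma\in SO(T_yN)$, then $r_v\gamma$ fixes $\partial_x$, so \eqref{det} is zero. Hence $\str(\rho(v)\,\cdot)$ also vanishes on all polynomials in $\mathfrak{so}(T_yN)$, in particular on $W^j$ for every $j\geq0$.

Now $e^{-uA}(y,y)\sim(4\pi u)^{-n/2}\sum_ju^ja_j(y)$ with $a_0=1$. By [Gi, Section 4.1], $a_j$ is a universal non-commutative polynomial of weight $2j$ in the covariant derivatives of $W$, of the curvature of $E$, and of the curvature of $N$. A derivative of order $p$ of any of these has weight $p+2$. The three kinds of factors lie in $\mathcal U_2$, $\mathcal U_1$ and $\mathcal U_0$, respectively. So every monomial of $a_j$ other than $W^j$ lies in $\mathcal U_{2j-1}$. It follows that $\str(\rho(v)a_j)=0$ for $j\leq n/2$.
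\end{proof}

\begin{prop}\label{positive}
Let $\cR_g\geq1$. Then $H_u\geq0$ for all $u>0$. If $g$ is not isometric to $g_\circ$, then $H_u\to2g/\vol(g)$ as $u\to\infty$.
\end{prop}

\begin{proof}
Fix $y_0\in N$. Let $\mathcal C_y\subset\operatorname{Hom}(E_{y_0},E_y)$ consist of the non-negative linear combinations of the maps $\Lambda\gamma$, where $\gamma:V_{y_0}\to V_y$ is an orientation preserving isometry. These generators form a compact set and all act as the identity in degree zero. Hence $\mathcal C_y$ is a closed convex cone. The family $\mathcal C$ is invariant under parallel transport.

For $\sigma\in\mathfrak{so}(V_y)$ and $u>0$ we have on $E_y$
\[
e^{u\sigma^2}=\frac1{\sqrt{4\pi u}}\int_\R e^{-\vartheta^2/4u}\,\Lambda(e^{\vartheta\sigma})\,d\vartheta,
\]
so left multiplication by $e^{u\sigma^2}$ preserves $\mathcal C_y$. All $\kappa_j$ in \eqref{weitzenboeck} are non-negative. By the Lie product formula, $e^{-uW}$ preserves $\mathcal C_y$ as well.

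Hamilton's maximum principle [Ha, Section 4] states that a closed, fibrewise convex, parallel subset of a vector bundle over a closed manifold is preserved by $\partial_uf=-\nabla^*\nabla f-Wf$, provided it is preserved by $\partial_uf=-Wf$. We apply it to initial data $\phi(y)\Lambda\gamma(y)$. Here $\gamma(y)$ is a smooth local family of isometries with $\gamma(y_0)=1$, and $\phi\geq0$ tends to the Dirac mass at $y_0$. In the limit we get
\[
e^{-uA}(y_0,y_0)\in\mathcal C_{y_0}.
\]
The eigenvalues of the orthogonal map $r_v\gamma$ are $\pm1$ or occur in conjugate pairs, so $\det(1-r_v\gamma)\geq0$. By \eqref{det} we conclude that $H_u\geq0$.

As $u\to\infty$, the kernel of $e^{-uA}$ converges to that of the projection onto $\ker A$. Since $W\geq0$, the elements of $\ker A$ are parallel, and they extend to parallel forms on the cone. Suppose that $g$ is not isometric to $g_\circ$, so that the cone is not flat. By a theorem of Gallot [Ga, Proposition 3.1], a non-flat cone over a complete manifold has irreducible holonomy. The cone is not locally symmetric, since the norm of its curvature scales like $x^{-2}$. Its dimension is odd, so by Berger's classification its holonomy group is $SO(m)$ or $G_2$, see [Be, Chapter 10]. Holonomy $G_2$ would make the cone Ricci-flat, and hence flat, because its curvature is non-negative.

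Therefore $\ker A$ is spanned by $1$ and the volume form of $V$. For $|v|=1$, the map $\rho(v)$ acts on them by $+1$ and $-1$, and their degrees are even and odd. Each contributes $1/\vol(g)$ to the limit of $H_u(v,v)$.
\end{proof}

\section{Variation of the Anomaly}

\begin{prop}\label{gradient}
For a smooth family of admissible metrics $g_s$ we have
\[
\frac{d}{ds}\delta(g_s)=-\frac1{8\sqrt\pi}\int_0^\infty\Str\big(Qe^{-uB^2}\big)\,u^{-3/2}\,du=-\int_N\langle\dot g,\Theta_{g_s}\rangle,
\]
where $Q$ acts on $E$ by \eqref{Q} and
\[
\Theta_g:=\frac1{16\sqrt\pi}\int_0^\infty H_u\,e^{-u\beta^2}u^{-3/2}\,du.
\]
\end{prop}

\begin{proof}
The integrals converge absolutely, by Proposition \ref{small-time} and because $B$ is invertible. The second equality follows from \eqref{Q}. For the same reasons the formula
\[
\Str(QB^{1-z})=\frac1{\Gamma(\frac{z-1}2)}\int_0^\infty u^{\frac{z-3}2}\Str\big(Qe^{-uB^2}\big)\,du,
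\]
valid for $\operatorname{Re}z$ large, continues the left side holomorphically to $\operatorname{Re}z>-1$. Since $\Gamma(-\frac12)=-2\sqrt\pi$, it remains to show that the value at $z=0$ is $4\dot\delta$.

The operator $Q$ commutes with multiplication by $dx$ and preserves $\Lambda^*TN$. Its diagonal entries on $\xi_1,\dots,\xi_4$ are therefore $q,q,q',q'$, and $\langle Q\xi_2,\xi_3\rangle=0$. By \eqref{J}, the subcomplex generated by $\psi$ contributes to $\Str(Qf(B))$ the amount
\[
(-1)^k\Big[(q'+q)\Big(f(\nu)-\frac{f(\nu+1)+f(\nu-1)}2\Big)+(q'-q)\,\alpha_k\,\frac{f(\nu+1)-f(\nu-1)}{2\nu}\Big].
\]
The two subcomplexes of the second type together contribute
\[
2\big(f(\beta)-f(\beta+1)\big)\frac d{ds}\log\vol(g_s).
\]
We take $f(\nu)=\nu^{1-z}$ and expand in $1/\nu$, which is allowed since $\nu>1$. This gives
\begin{align*}
\Str(QB^{1-z})={}&\sum_{k=0}^{n-1}(-1)^k\sum_{j\ \mathrm{odd}}\Big[\alpha_k\binom{1-z}{j}Z_k^-(z+j)-\binom{1-z}{j+1}Z_k^+(z+j)\Big]\\
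&+2\big(\beta^{1-z}-(\beta+1)^{1-z}\big)\frac d{ds}\log\vol(g_s).
\end{align*}
By Lemma \ref{first-variation} each $Z_k^\pm(z+j)$ is regular at $z=0$. There all the binomial coefficients vanish, except $\binom11$. What remains is four times the right side of \eqref{delta-dot}.
\end{proof}

\begin{thm}\label{monotone}
Let $g_s$ be a smooth family of metrics on $S^n$, $n$ even, with $\cR_{g_s}\geq1$ and $\dot g_s\geq0$. Then
\[
\frac d{ds}\delta(g_s)\leq0.
\]
The inequality is strict at every $s$ for which $\dot g_s\not\equiv0$ and $g_s$ is not isometric to $g_\circ$.
\end{thm}

\begin{proof}
By Lemma \ref{admissible} we may apply Proposition \ref{gradient}. By Proposition \ref{positive} the tensor $\Theta_{g_s}$ is non-negative, and it is positive definite at every point unless $g_s$ is isometric to $g_\circ$.
\end{proof}

\section{Contribution from the Singularities}

We now derive the comparison formula in the form that we need, cf. [HS1] and [HS2, Theorem 2.1].

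\begin{prop}\label{global}
Formula \eqref{comparison} holds for every conical metric with admissible links.
\end{prop}

\begin{proof}
Any admissible metric can be joined to $g_\circ$ by a piecewise linear path of admissible metrics: multiply it by a small constant, interpolate linearly, and scale back. Inserting such paths at the points $p_i$ with a radial cut-off, we join the given metric on $X$ to a smooth one through conical metrics. For the smooth metric, \eqref{comparison} is the Cheeger--M\"uller Theorem. So it suffices to compare derivatives along each linear piece of the path.

Along the path the operator $d$ is fixed, and the $L^2$-product varies analytically in operator norm. Hence \eqref{perturb} holds on $X$, with the bounded operator $Q=*^{-1}\dot*$. It yields, as in [RS],
\[
\frac{\partial}{\partial s}\sum_k(-1)^kk\Tr e^{-t\triangle_k}=t\,\frac{\partial}{\partial t}\Str\big(Qe^{-t\triangle}\big).
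\]
We show below that, uniformly in $s$,
\begin{equation}\label{expansion}
\Str\big(Qe^{-t\triangle}\big)=\sum_{j=0}^{n/2}c_j\,t^{j-m/2}+c+O(\sqrt t),\qquad c=-2\rk F\sum_i\dot\delta(g_i).
\end{equation}
The Mellin transform then gives $\frac d{ds}\log T=-\frac12c+\frac12\Str(Q\Pi)$, where $\Pi$ is the harmonic projection. The last term is the variation of $\log\tau$, which is caused by the change of the $L^2$-product on cohomology. Thus \eqref{expansion} proves the proposition.

Away from the points $p_i$ the local heat expansion applies, and it contains only the powers $t^{j-m/2}$. Near $p_i$ the bundle $F$ is trivial. Let $\chi(x)$ be a cut-off function of small support which equals $1$ near $x=0$. By finite propagation speed [CGT], $\Str(\chi Qe^{-t\triangle})$ agrees up to $O(t^\infty)$ with $\rk F$ times the same expression on the infinite cone. By \eqref{cone-kernel} and the substitution $z=x^2/2t$, the latter is
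\begin{equation}\label{tip}
\frac12\int_0^\infty\chi\big(\sqrt{2tz}\big)\,e^{-z}\Str\big(QI_B(z)\big)\,dz.
\end{equation}

By a theorem of Hartman and Watson ([HW], see also [Y]), for every $z>0$ there is a positive measure $\eta_z$ on $(0,\infty)$ such that
\[
I_\nu(z)=\int_0^\infty e^{-\nu^2u}\,d\eta_z(u)\qquad\text{for all }\nu\geq0.
\]
With $f(u):=\Str(Qe^{-uB^2})$ we get $\Str(QI_B(z))=\int f\,d\eta_z$. By Proposition \ref{small-time} we have $|f(u)|\leq C(1-e^{-u})$, and hence
\[
e^{-z}\int|f|\,d\eta_z\leq Ce^{-z}\big(I_0(z)-I_1(z)\big)=O\big((1+z)^{-3/2}\big).
\]
So \eqref{tip} equals $\frac12\int f\,d\mu+O(\sqrt t)$, where $\mu:=\int_0^\infty e^{-z}\eta_z\,dz$.

To identify $\mu$ we use the Laplace transform
\[
\int_0^\infty e^{-z\cosh p}I_\nu(z)\,dz=\frac{e^{-\nu p}}{\sinh p},\qquad p>0.
\]
Subtracting it from the case $\nu=0$ and letting $p\to0$, we find $\int(1-e^{-\nu^2u})\,d\mu(u)=\nu$. Differentiation in $\nu^2$ and uniqueness of the Laplace transform give $d\mu=(2\sqrt\pi)^{-1}u^{-3/2}du$. By Proposition \ref{gradient}, the expression \eqref{tip} therefore equals $-2\dot\delta(g_i)+O(\sqrt t)$. This proves \eqref{expansion}.
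\end{proof}

\section{Total Result and the Case of Dimension Three}

By a \emph{regular convex cone} we mean a closed convex cone $K\subsetneq\R^{m+1}$ with non-empty interior, whose boundary is smooth away from the origin. The hypersurface $\partial K$ is a metric cone. Its link is the induced metric $g_K$ on $\partial K\cap S^m\cong N$. By the Gauss equation, $\cR_{g_K}=1+\Lambda^2\mathrm{II}\geq1$, where $\mathrm{II}\geq0$ is the second fundamental form in $S^m$.

\begin{prop}\label{convex}
If $K\subset K'$ are regular convex cones, then $\delta(g_K)\geq\delta(g_{K'})$. If $K$ is not a half-space, then $\delta(g_K)>0$.
\end{prop}

\begin{proof}
Choose a unit vector $e$ in the interior of $K$. It lies in no supporting hyperplane of $K$ or $K'$. Hence $K$ and $K'$ are the epigraphs, in the direction $e$, of convex functions $\varphi\geq\varphi'$ on $e^\perp$, which are positively homogeneous of degree one and smooth away from $0$. The epigraphs $K_s$ of $(1-s)\varphi+s\varphi'$, $0\leq s\leq1$, form an increasing smooth family of regular convex cones.

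We parametrize the hypersurfaces $\partial K_s\cap S^m$ by $N$ in such a way that they move in the normal direction, with outward speed $f\geq0$. The induced metrics then satisfy
\[
\dot g_s=2f\,\mathrm{II}\geq0,
\]
and Theorem \ref{monotone} gives the first claim.

If $K$ contains a line, then it is invariant under translation along this line. Its boundary is then smooth at the origin too, so $K$ is a half-space. Otherwise there is a half-space $K'$ which contains $K\setminus\{0\}$ in its interior. For this choice $f>0$ everywhere, and $\mathrm{II}\not\equiv0$ at $s=0$, so that $\dot g_s\not\equiv0$ at $s=0$. In particular $\vol(g_K)<\vol(g_{K'})=\vol(g_\circ)$, and $g_K$ is not isometric to $g_\circ$. The strict part of Theorem \ref{monotone} gives $\delta(g_K)>\delta(g_\circ)=0$.
\end{proof}

Together with Lemma \ref{admissible} and Proposition \ref{global} this proves the following result.

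\begin{thm}\label{final-odd}
Let $X$ be a closed oriented manifold of odd dimension $m\geq3$ with a conical metric, and let $F$ be a flat unitary bundle. Suppose that the cone at each singular point is isometric to the boundary of a regular convex cone in $\R^{m+1}$. Then
\[
T(X,F)\geq\tau(X,F),
\]
with equality if and only if all singularities are removable.
\end{thm}

In dimension three the scalar curvature of the cone is $2x^{-2}(\cR_g-1)$, and $\cR_g$ is the Gauss curvature of the link. A lower bound on the scalar curvature therefore means that all links have Gauss curvature at least one. Such a connected oriented link is a sphere, so our assumption $N=S^2$ is no restriction here.

\begin{thm}\label{final-three}
Let $X$ be a closed oriented three-manifold with a conical metric whose scalar curvature is bounded from below, and let $F$ be a flat unitary bundle. Then
\[
T(X,F)\geq\tau(X,F),
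\]
with equality if and only if all singularities are removable.
\end{thm}

\begin{proof}
Let $g$ be a metric on $S^2$ with $\cR_g\geq1$ which is not isometric to $g_\circ$. By Lemma \ref{admissible} and Proposition \ref{global} it suffices to show that $\delta(g)>0$.

We use the solution of the Weyl problem in $S^3$ due to Pogorelov ([Po], see also [Lu]): every smooth metric on $S^2$ with Gauss curvature greater than one is induced by a smooth embedding onto the boundary of a convex body in $S^3$. This applies to $c^2g$ for $0<c<1$, so $\delta(c^2g)\geq0$ by Proposition \ref{convex}. Letting $c\to1$, we obtain $\delta\geq0$ for every metric of curvature at least one.

The open set $\{\cR_g>1\}$ is not empty. Choose a smooth function $\phi\geq0$, $\phi\not\equiv0$, with compact support in this set. For small $s>0$ the metric $g_s=(1+s\phi)g$ still has curvature at least one. Theorem \ref{monotone} now gives $\delta(g)>\delta(g_s)\geq0$.
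\end{proof}

Let $F$ be the trivial line bundle. Then $\tau=\vol$ on an odd-dimensional integral homology sphere, and $\tau(Y)=\vol(Y)/|H_1(Y,\Z)|$ on a rational homology three-sphere $Y$, see [Ch1, Section 1].

\begin{cor}
Let $X$ be an integral homology sphere with a metric as in Theorem \ref{final-odd} or \ref{final-three}, with at least one non-removable singularity. Then $T(X)>\vol(X)$. If $\dim X=3$, then no smooth closed Riemannian three-manifold has the same spectra on forms as $X$.
\end{cor}

\begin{proof}
The first claim is immediate. An isospectral smooth manifold $Y$ would have the same Betti numbers, volume and analytic torsion as $X$. By the Cheeger--M\"uller Theorem we would get $T(X)=T(Y)\leq\vol(Y)=\vol(X)$.
\end{proof}

\section{The anomaly of a cone over $S^2$}\label{sphere}

For $n=2$ the inequality $\delta\geq0$ involves only the Laplacian on functions, and we can extend it to singular links. Let $\Sigma$ be an Alexandrov surface, homeomorphic to $S^2$, whose curvature is bounded from below by a positive constant. Let $a$ be its area, and put $\theta(t):=\sum e^{-t\lambda}$, summed over the non-zero eigenvalues. We define
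\begin{equation}\label{heat-form}
2\delta(\Sigma):=\frac a{8\pi}-\log\frac a2-\int_0^\infty\Big(\theta(t)-\frac a{4\pi t}\Big)\erf\Big(\frac{\sqrt t}2\Big)\frac{dt}t.
\end{equation}
For $0<b\leq1$, the \emph{spindle} $\Sigma_b$ is the spherical suspension of a circle of length $2\pi b$. It has area $4\pi b$, and $\Sigma_1$ is the unit sphere.

\begin{lemma}\label{agree}
For smooth metrics, \eqref{heat-form} agrees with Definition \ref{anomaly}. For the spindles we have $\delta(\Sigma_b)=0$.
\end{lemma}

\begin{proof}
Suppose that $\theta(t)=a/4\pi t+O(1)$ as $t\to0$. Then $\zeta_0$ extends to $\operatorname{Re}z>0$ with a single pole at $z=2$, and \eqref{series} applies. For odd $j$ we have
\begin{equation}\label{mellin}
\int_0^\infty\Big(\theta(t)-\frac a{4\pi t}\Big)\frac{e^{-t/4}\,t^{j/2}}{\Gamma(j/2)}\frac{dt}t=\zeta_0(j)-\frac a{4\pi}\,\frac{2^{j-1}}{j-2}.
\end{equation}
Furthermore
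\[
\erf\Big(\frac{\sqrt t}2\Big)=\sum_{j\ \mathrm{odd}}\frac{2^{1-j}}j\,\frac{e^{-t/4}\,t^{j/2}}{\Gamma(j/2)},\qquad \sum_{j\ \mathrm{odd}}\frac1{j(j-2)}=-\frac12.
\]
Hence the right side of \eqref{heat-form} equals $2\Tors-\log(a/2)$.

On $\Sigma_b$, separation of variables gives
\[
\nu=i+\tfrac12+|l|/b,\qquad i\geq0,\ l\in\Z,\ (i,l)\neq(0,0).
\]
The midpoint rule in $i$ and the trapezoidal rule in $l$ show that $\sum e^{-t\nu^2}=b/t+O(1)$, so the preceding discussion applies. The sum over $i$ telescopes:
\[
\zeta_0(z,\tfrac12)-\zeta_0(z,-\tfrac12)=-1-2b^z\zeta_R(z),
\]
where $\zeta_R$ is the Riemann zeta function. The derivative at $z=0$ is $2\Tors=\log(2\pi b)=\log(a/2)$. Thus $\delta(\Sigma_b)=0$. The case $b=1$ gives $2\Tors(g_\circ)=\log2\pi$, which proves the first claim.
\end{proof}

For smooth metrics the inequality $\delta\geq0$ therefore reads
\[
\det{}'\Big(\sqrt{\triangle+\tfrac14}-\tfrac12\Big)\ \geq\ \frac a2\,\det{}'\Big(\sqrt{\triangle+\tfrac14}+\tfrac12\Big),
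\]
where the zeta-regularized determinants omit the constant functions. The two operators are the interior and the exterior Dirichlet-to-Neumann maps of $\{x=1\}$ in the cone.

\begin{lemma}\label{semicontinuous}
Let smooth spheres $\Sigma^j$, with a common positive lower curvature bound, converge to the surface $\Sigma$ in the Gromov--Hausdorff sense. Then $\delta(\Sigma)\in[-\infty,\infty)$ is well defined, and $\delta(\Sigma)\geq\limsup\delta(\Sigma^j)$.
\end{lemma}

\begin{proof}
Under non-collapsed convergence of Alexandrov spaces the areas converge [BGP], and so does each eigenvalue [Sh]. For non-negative curvature the heat kernel on the diagonal lies between $(4\pi t)^{-1}$ and $C$ divided by the area of the ball of radius $\sqrt t$, see [LY]. By volume comparison, the upper bound shows that $\theta_j(t/2)$ is bounded in $j$ for each $t$. Hence $\theta_j(t)\to\theta(t)$. The lower bound and $\theta_j\geq0$ give
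\[
\theta_j(t)-\frac{a_j}{4\pi t}\geq-\min\Big(1,\frac{\sup_ja_j}{4\pi t}\Big).
\]
The right side is integrable against $\erf(\sqrt t/2)\,dt/t$, so the claim follows from Fatou's lemma.
\end{proof}

\begin{thm}\label{alexandrov}
Let $\Sigma$ be an Alexandrov surface of curvature at least one which is homeomorphic to $S^2$. Then $\delta(\Sigma)\geq0$, with equality if and only if $\Sigma$ is a spindle.
\end{thm}

\begin{proof}
We use two theorems of Alexandrov [Al]. First, $\Sigma$ is isometric to $\partial K\cap S^3$ for a closed convex cone $K\subsetneq\R^4$ of dimension three or four; in dimension three $\partial K$ stands for the double of $K$. Second, the intrinsic metrics of convex surfaces converge when the convex sets converge in the Hausdorff distance.

If $K$ contains a line, then $\partial K$ is the product of $\R$ with a two-dimensional cone. So $\Sigma$ is a spindle, and $\delta(\Sigma)=0$ by Lemma \ref{agree}.

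Otherwise $K$ is the cone over a compact convex subset of an affine hyperplane not through the origin. We approximate this set by smooth convex bodies inside a fixed ball of the hyperplane. This gives regular convex cones $K_j\to K$, all contained in one regular convex cone $K'$ which is not a half-space. By Lemma \ref{semicontinuous} and Proposition \ref{convex},
\[
\delta(\Sigma)\geq\limsup\delta(g_{K_j})\geq\delta(g_{K'})>0.\qedhere
\]
\end{proof}

In particular the inequality is sharp for every value $a\in(0,4\pi]$ of the area. We finally show that the curvature threshold is sharp as well.

\begin{prop}
For every $\kappa<1$ there is a smooth admissible metric $g$ on $S^2$ with $\cR_g\geq\kappa$ and $\delta(g)<0$. A conical metric with this single link has $T<\tau$.
\end{prop}

\begin{proof}
Fix $b<1$, and let $c\Sigma_b$ be the spindle with all lengths multiplied by $c$. We substitute $t\mapsto c^2t$ in \eqref{heat-form}, differentiate, and apply \eqref{mellin} with $j=1$. This gives
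\[
2\,\frac d{dc}\Big|_{c=1}\delta(c\Sigma_b)=-\big(\zeta_0(1)+2\big).
\]
From the spectrum of $\Sigma_b$ we obtain
\[
\zeta_0(z)+2^z=\frac1{\Gamma(z)}\int_0^\infty t^{z-1}\,\frac{\coth(t/2b)}{2\sinh(t/2)}\,dt,\qquad \operatorname{Re}z>2.
\]
For $b=1$ this function equals $2(2^{z-1}-1)\zeta_R(z-1)$, which vanishes at $z=1$. Subtracting $b$ times that case, we find
\[
\zeta_0(1)+2=\int_0^\infty\frac{\coth(t/2b)-b\coth(t/2)}{2\sinh(t/2)}\,dt>0,
\]
because $t\coth t$ is increasing. Hence $\delta(c\Sigma_b)<0$ for $c>1$ close to $1$. Choose such a $c$ with $c^{-2}>\max(\kappa,\frac12)$.

Approximate $\Sigma_b$ by smooth convex surfaces $\Sigma^j\subset S^3$. The surfaces $c\Sigma^j$ have curvature at least $c^{-2}$. By the proof of Lemma \ref{admissible}, their non-zero eigenvalues are at least $2c^{-2}>1$. By Lemma \ref{semicontinuous} we have $\delta(c\Sigma^j)<0$ for large $j$. The last claim follows from Proposition \ref{global}.
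\end{proof}

\section{References}

\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{2mm}

[AHZ] S. Aryan, B.-X. Han, Z.-N. Zhu, \emph{Contracting transport maps on Riemannian manifolds}, arXiv:2607.27711 (2026)

[Al] A. D. Alexandrov, \emph{Intrinsic geometry of convex surfaces}, Selected Works II, Chapman \& Hall/CRC (2006)

[ARS] P. Albin, F. Rochon, D. Sher, \emph{A Cheeger--M\"uller theorem for manifolds with wedge singularities}, Anal. PDE 15, 567--642 (2022)

[Be] A. L. Besse, \emph{Einstein manifolds}, Springer (1987)

[BGP] Yu. Burago, M. Gromov, G. Perelman, \emph{A. D. Alexandrov spaces with curvature bounded below}, Russian Math. Surveys 47, no. 2, 1--58 (1992)

[BS] J. Br\"uning, R. Seeley, \emph{An index theorem for first order regular singular operators}, Amer. J. Math. 110, 659--714 (1988)

[CGT] J. Cheeger, M. Gromov, M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Diff. Geom. 17, 15--53 (1982)

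[Ch1] J. Cheeger, \emph{Analytic torsion and the heat equation}, Ann. of Math. 109, 259--322 (1979)

[Ch2] J. Cheeger, \emph{Spectral geometry of singular Riemannian spaces}, J. Diff. Geom. 18, 575--657 (1983)

[CS] F. Cipriani, J.-L. Sauvageot, \emph{Noncommutative potential theory and the sign of the curvature operator in Riemannian geometry}, Geom. Funct. Anal. 13, 521--545 (2003)

[Dar] A. Dar, \emph{Intersection R-torsion and analytic torsion for pseudomanifolds}, Math. Z. 194, 193--216 (1987)

[Ga] S. Gallot, \emph{\'Equations diff\'erentielles caract\'eristiques de la sph\`ere}, Ann. Sci. \'Ec. Norm. Sup. 12, 235--267 (1979)

[Gi] P. B. Gilkey, \emph{Invariance theory, the heat equation, and the Atiyah--Singer index theorem}, 2nd edition, CRC Press (1995)

[Ha] R. S. Hamilton, \emph{Four-manifolds with positive curvature operator}, J. Diff. Geom. 24, 153--179 (1986)

[HS1] L. Hartmann, M. Spreafico, \emph{Intersection torsion and analytic torsion of spaces with conical singularities}, arXiv:2001.07801 (2020)

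[HS2] L. Hartmann, M. Spreafico, \emph{On the anomaly terms in Cheeger--M\"uller theorem on spaces with conical singularities}, arXiv:2209.06663 (2022)

[HW] P. Hartman, G. S. Watson, \emph{``Normal'' distribution functions on spheres and the modified Bessel functions}, Ann. Probab. 2, 593--607 (1974)

[L1] M. Lesch, \emph{Determinants of regular singular Sturm--Liouville operators}, Math. Nachr. 194, 139--170 (1998)

[L2] M. Lesch, \emph{A gluing formula for the analytic torsion on singular spaces}, Anal. PDE 6, 221--256 (2013)

[Lu] S. Lu, \emph{On Weyl's embedding problem in Riemannian manifolds}, Int. Math. Res. Not., 3229--3259 (2020)

[Lud] U. Ludwig, \emph{An extension of a theorem by Cheeger and M\"uller to spaces with isolated conical singularities}, Duke Math. J. 169, 2501--2570 (2020)

[LY] P. Li, S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156, 153--201 (1986)

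[Mu] W. M\"uller, \emph{Analytic torsion and R-torsion of Riemannian manifolds}, Adv. Math. 28, 233--305 (1978)

[MV] W. M\"uller, B. Vertman, \emph{The metric anomaly of analytic torsion on manifolds with conical singularities}, Comm. Part. Diff. Eq. 39, 146--191 (2014)

[Pa] V. K. Patodi, \emph{Curvature and the eigenforms of the Laplace operator}, J. Diff. Geom. 5, 233--249 (1971)

[Po] A. V. Pogorelov, \emph{Extrinsic geometry of convex surfaces}, Transl. Math. Monographs 35, AMS (1973)

[Pr] W. A. Poor, \emph{A holonomy proof of the positive curvature operator theorem}, Proc. Amer. Math. Soc. 79, 454--456 (1980)

[RS] D. B. Ray, I. M. Singer, \emph{R-torsion and the Laplacian on Riemannian manifolds}, Adv. Math. 7, 145--210 (1971)

[Sh] T. Shioya, \emph{Convergence of Alexandrov spaces and spectrum of Laplacian}, J. Math. Soc. Japan 53, 1--15 (2001)

[V] B. Vertman, \emph{Analytic torsion of a bounded generalized cone}, Comm. Math. Phys. 290, 813--860 (2009); section numbers refer to arXiv:0808.0449

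[Y] M. Yor, \emph{Loi de l'indice du lacet brownien, et distribution de Hartman--Watson}, Z. Wahrsch. Verw. Gebiete 53, 71--95 (1980)

\endgroup

\end{document}
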